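# An optimal scalar curvature criterion for orbifold limits of four-dimensional Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Simon proved that a closed four-dimensional Ricci flow whose scalar curvature is bounded in $L^p$, $p>2$, converges to an orbifold at a finite singular time. We replace their hypothesis by a necessary and sufficient condition. It covers the critical exponent $p=2$, allows $\int R^2=o(|\log(T-t)|)$, and can be tested on the final metric alone. The main step needs no curvature hypothesis: if one tangent flow at a point is a flat cone $\mathbb R^4/\Gamma$, then all of them are. We also prove convergence at the critical exponent $n/2$ in every dimension $n\ge4$.

## 1. Introduction

Let $(M^n,g_t)_{t\in[0,T)}$, with $n\ge4$ and $T<\infty$, be a Ricci flow on a closed connected manifold. Let $\Omega\subset M$ be the open set of points near which the curvature stays bounded on $[0,T)$. On $\Omega$, the metrics $g_t$ converge locally smoothly to a metric $g_T$.

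A *region* is a compact connected $n$-dimensional submanifold $N$ with smooth, possibly empty, boundary $\partial N\subset\Omega$, such that $N\cap\Omega\ne\emptyset$. The last condition is automatic if $\partial N\neq\emptyset$. For $N=M$ it says that the volume does not tend to zero (Remark 3.2). We give $N$ its induced length metric.

For $n=4$, the flow has an *orbifold limit on $N$* if $N\setminus\Omega$ has finitely many components, and each component $K$ has a compact neighbourhood $D$ with a diffeomorphism
$$\Psi:\{x\in\mathbb R^4/\Gamma:0<|x|\le r_0\}\to D\setminus K\subset\Omega$$
such that $|x|^j|\partial^j(\Psi^*g_T-g_{\rm eucl})|\to0$ as $x\to0$, for all $j\ge0$. Here $\Gamma\subset O(4)$ is finite and acts freely on $S^3$. The completion of $(N\cap\Omega,g_T)$ is then a compact $C^0$ Riemannian orbifold, smooth away from finitely many points.

### Previous results

Bamler–Zhang [BZ] and Simon [Si] proved orbifold convergence for bounded scalar curvature. Hamanaka [Ham] assumed an $L^2$ bound on $R$ together with further integrability in time. Hallgren [Hal] assumed lower bounds on Ricci curvature and volume.

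The best result I know under a spatial integral bound alone is that of Liu–Simon [LS, Theorem 1.4]. It assumes $\sup_t\int_N|R|^{2+\sigma}<\infty$ for some $\sigma>0$. In dimension $n$, they prove noncollapsing under an $L^{n/2+\sigma}$ bound [LS, Theorem 1.1].

Without curvature hypotheses, Bamler [B3] showed that four-dimensional tangent flows are orbifold shrinkers. Fang–Li [FL2] proved their backward uniqueness at $\mathcal H^2$-almost every singular point, which gives no information at a prescribed point. Li–Wang [LW] excluded smooth shrinkers near flat cones, assuming a scalar curvature bound and a Harnack inequality. Li–Li–Wang [LLW] did so for compact shrinkers. On Kähler surfaces, all finite-time singularities are now known to be of Type I [CCHZ].

### New results

Tangent flows at time $T$ over $N$ are defined in Section 2.

**Theorem A.** *Let $n=4$ and let $N$ be a region. The following are equivalent.*

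1. $\displaystyle\liminf_{\lambda\to\infty}\lambda^2\operatorname{vol}_{g_T}\{x\in N\cap\Omega:R(x,T)>\lambda\}=0.$
2. $\displaystyle\liminf_{t\to T}\frac1{|\log(T-t)|}\int_N\min\{R^2,(T-t)^{-2}\}\,dV_t=0.$
3. *Every tangent flow at time $T$ over $N$ is a flat cone $\mathbb R^4/\Gamma$.*
4. *The flow has an orbifold limit on $N$.*

*If these hold, then $(N,g_{t_i})$ converges to the limit orbifold in the Gromov–Hausdorff sense along every sequence $t_i\to T$ with $(T-t_i)^{2/3}\int_NR^2\,dV_{t_i}\to0$.*

In particular, the conclusions of Liu–Simon's orbifold theorem hold whenever
$$\int_NR^2\,dV_t=o(|\log(T-t)|).\tag{1.1}$$
For $N=M$, continuation by orbifold Ricci flow follows as in [LS], since [Si, §9] constructs that flow from $C^0$ orbifolds of the above type.

In (1.1), $o$ cannot be replaced by $O$, and no $L^p$ bound with $p<2$ suffices (Section 6). Condition 1 holds whenever $R(\cdot,T)\in L^2(N\cap\Omega)$, with no bound at earlier times.

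**Theorem B.** *Let $n=4$. If one tangent flow at a point of the time-$T$ slice is $\mathbb R^4/\Gamma$, then every tangent flow at that point is $\mathbb R^4/\Gamma$.*

**Theorem C.** *Let $n\ge4$ and $\sup_t\int_M|R|^{n/2}\,dV_t<\infty$. Then either $\operatorname{diam}(M,g_t)\le C\sqrt{T-t}$, or all of the following hold:*

- *$\operatorname{vol}_tB_t(x,r)\ge cr^n$ for all $x$, $t$ and $r\le1$;*
- *$(M,g_t)$ converges to a compact length space in the Gromov–Hausdorff sense as $t\to T$;*
- *every tangent flow at time $T$ is a Ricci-flat cone.*

I do not decide whether tangent flows $\mathbb R^4/\Gamma$ with $\Gamma\ne1$ actually occur, so no smooth extension theorem is claimed. The $L^2$ bound on $\mathrm{Rm}$ that underlies [LS] is neither used nor proved here.

## 2. Tools

The constants $c,C>0$ may depend on the flow and on $N$. By Zhang and Ye [Zh, Ye], we can fix $C_0,C_S>0$ such that $S:=R+C_0>0$ and, at all times,
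$$\|u\|_{2n/(n-2)}^2\le C_S\int_M(|\nabla u|^2+Su^2)\,dV_t.\tag{2.1}$$

Let $\nu_{x,t}=(\nu_{x,t;s})_{s<t}$ denote the conjugate heat kernel measures based at $(x,t)$. By parabolic estimates, every sequence $\nu_{x_i,t_i}$ with $t_i\to T$ subconverges locally smoothly on $M\times(0,T)$. We call the limits *terminal kernels* and give them base time $T$. They are the points of the time-$T$ slice.

Let $Z_N$ be the set of terminal kernels obtained with $x_i\in N$. A *kernel* is either some $\nu_{x,t}$ or a terminal kernel. We have
$$\frac d{ds}\int w\,d\nu_s=\int(\partial_s-\Delta)w\,d\nu_s,\qquad(\partial_t-\Delta)S=2|\mathrm{Ric}|^2.\tag{2.2}$$
In particular, if $\zeta$ is time-independent and $|\Delta\zeta|\le C$ on $M\times[s,t]$, then
$$\Big|\int\zeta\,d\nu_{x,t;s}-\zeta(x)\Big|\le C(t-s).\tag{2.3}$$

We use the following known results.

**Heat kernel estimates** [B1, §§2–5, 7, 10].

**(H1)** A kernel with base time $t$ satisfies $\iint d_s^2\,d\nu_s\,d\nu_s\le H_n(t-s)$ and has density at most $C(t-s)^{-n/2}$. The $W_1$-distance between two kernels is nondecreasing in $s$.

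**(H2)** The Nash entropy $\mathcal N_\nu(\tau)$ is nonincreasing in $\tau$ and lies in $[-C,0]$. There is $\epsilon_n>0$ such that $\mathcal N_{\nu_{x,t}}(r^2)\ge-\epsilon_n$ implies $|\mathrm{Rm}|\le(\epsilon_nr)^{-2}$ on $B_t(x,\epsilon_nr)$ at all times within $(\epsilon_nr)^2$ of $t$.

**(H3)** Let $Q(x)=\int_{-\infty}^x(4\pi)^{-1/2}e^{-y^2/4}dy$. If $0<u<1$ solves the heat equation after time $s$, then $Q^{-1}(u(\cdot,t))$ is $(t-s)^{-1/2}$-Lipschitz.

**Pseudolocality**, combined with no local collapsing [Pe, Lu].

**(P)** There is $\theta>0$ with the following property. If $\rho\le1$ and $|\mathrm{Rm}|(\cdot,s)\le\rho^{-2}$ on $B_s(p,\rho)$, then $|\mathrm{Rm}|(\cdot,t)\le(\theta\rho)^{-2}$ on $B_t(p,\theta\rho)$ for all $t\in[s,s+(\theta\rho)^2]\cap[0,T)$.

**Compactness** [B2, §9], [B3, §2, especially Theorems 2.4, 2.5, 2.16, 2.18, 2.37, 2.46].

**(C)** Let $\nu^i$ be kernels with base times $t_i\to T$, and let $r_i\to0$. A subsequence of the flows $r_i^{-2}g_{t_i+r_i^2s}$ has a limit whose regular part $\mathcal R$ is a Ricci flow spacetime over $(-\infty,0)$ with $R\ge0$. Each slice $\mathcal R_s$ is connected and carries a probability measure with smooth positive density. There are time-preserving embeddings $\psi_i$ of an exhaustion of $\mathcal R$ under which the flows and densities converge smoothly. Moreover:

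**(C1)** If the rescaled integrals $\iint|\mathrm{Ric}|^2d\nu^i_s\,ds$ tend to $0$, then $\mathcal R$ is a static product $Y\times(-\infty,0)$.

**(C2)** If $\mathcal N_{\nu^i}(r_i^2\tau)\to\mu$ for every $\tau>0$, then $\mathcal R$ is the self-similar flow on the regular part of a singular shrinker $(X,g,\varphi)$:
$$\mathrm{Ric}+\nabla^2\varphi=\tfrac12g,\qquad R+|\nabla\varphi|^2=\varphi.\tag{2.4}$$
The measure at time $-1$ is $(4\pi)^{-n/2}e^{-\varphi-\mu}dV$. Either $R>0$ on the regular part, or $X$ is a Ricci-flat cone with $\varphi=|x|^2/4$. For $n=4$, $X$ is a complete smooth orbifold with isolated singularities, and in the second case $X=\mathbb R^4/\Gamma$.

In (C1) and (C2) we take the embeddings to be time-independent, by following worldlines. Since the limit measures have mass one, *no mass is lost*: sets whose measures are bounded below must eventually meet the image of a fixed compact set.

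For a fixed terminal kernel $\nu$, (C2) applies with $\mu=\mu(\nu):=\lim_{\tau\to0}\mathcal N_\nu(\tau)$. The limits are the *tangent flows* at $\nu$. They lie *over $N$* if $\nu\in Z_N$. Define the continuous function
$$\Phi_\nu(r)=\int\min(r^2S,1)\,d\nu_{T-r^2}.$$
Along a sequence defining a tangent flow $X$, it converges to the integral $\Phi(X)$ of $\min(R,1)$ against the limit measure. Thus $\Phi(X)=0$ exactly when $X$ is a Ricci-flat cone.

The next lemma is a variant of Topping's diameter argument [To].

**Lemma 2.1.** *If $B=B_t(x,r)\ne M$, then $\operatorname{vol}_tB\ge cr^n\big(1+\int_B|R|^{n/2}\big)^{1-n}$.*

*Proof.* Put $e_0=(2C_S)^{-n/2}$. On a ball of radius $\rho$ with $\int S^{n/2}\le e_0$, Hölder's inequality absorbs the last term of (2.1). The resulting Euclidean Sobolev inequality implies that this ball has volume at least $c\rho^n$ [Ca].

There is a minimizing geodesic of length $r$ starting at $x$. Place along it $k$ disjoint balls of radius $r/2k$ contained in $B$, where $k=\lceil2e_0^{-1}\int_BS^{n/2}\rceil$. At least half of them have $\int S^{n/2}\le e_0$. Hence $\operatorname{vol}_tB\ge ck(r/k)^n$. Finally, $k\le C(1+\int_B|R|^{n/2})$ because the total volume is bounded. ∎

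**Lemma 2.2.** *If $\nu=\lim\nu_{x_i,t_i}$ is terminal, $x_i\to x$ and $\mu(\nu)=0$, then $x\in\Omega$ and $\Phi_\nu(r)\le Cr^2$.*

*Proof.* For a fixed small $r$ we have $\mathcal N_{\nu_{x_i,t_i}}(r^2)\to\mathcal N_\nu(r^2)>-\epsilon_n$. By (H2), $x\in\Omega$. By (2.2), $\int S\,d\nu_s\le S(x,T)$. ∎

## 3. Scalar curvature survives until time $T$

Let $G_r$ be the set of $p\in M$ such that $|\mathrm{Rm}|(\cdot,t)\le r^{-2}$ on $B_t(p,r)$ for all $t\in[T-r^2,T)$. Distance distortion gives $G_r\subset\Omega$. It also gives $B_{T-r^2}(p,c_nr)\subset G_r$ whenever $p\in G_{2r}$.

**Lemma 3.1.** *There are $\delta_1,\kappa_1>0$ and $\Lambda<\infty$ such that the following holds for small $r$ and $s=T-r^2$. If $r^2S(z,s)\le\delta_1$, then $\nu_{z,s;s-\rho^2}(G_{2r})\ge\kappa_1$ for some $\rho\in[r,\Lambda r]$.*

*Proof.* Otherwise there are $r_i\to0$, $\Lambda_i\to\infty$ and $\nu^i=\nu_{z_i,s_i}$, where $s_i=T-r_i^2$, such that
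$$r_i^2S(z_i,s_i)\to0,\qquad\sup_{\rho\in[r_i,\Lambda_ir_i]}\nu^i_{s_i-\rho^2}(G_{2r_i})\to0.$$
Decrease $\Lambda_i\to\infty$ so that $\Lambda_ir_i\to0$ and $\Lambda_i^2r_i^2S(z_i,s_i)\to0$.

The Nash entropy is monotone and bounded. By the pigeonhole principle, after passing to a subsequence there are $\rho_i\in[r_i,\Lambda_ir_i]$ such that $\mathcal N_{\nu^i}(\rho_i^2\tau)$ converges to a limit independent of $\tau$. By (2.2), $\rho_i^2\int S\,d\nu^i_s\to0$. So the limit at scale $\rho_i$ is a Ricci-flat cone, by (C2).

Put $L=2/\theta$. Dilating in the cone, we find a nonempty precompact open set $U$ whose points are centres of precompact regular balls of radius $2L$ on which $|\mathrm{Rm}|\le(2L)^{-2}$. Applying (P) at time $s_i-\rho_i^2$ gives $\psi_i(U)\subset G_{2r_i}$. The measure of $\psi_i(U)$ at that time has a positive limit, a contradiction. ∎

**Remark 3.2.** If $\Omega=\emptyset$, the lemma gives $R\ge c/(T-t)$ everywhere for $t$ near $T$, so the volume tends to zero. If $\Omega\ne\emptyset$, the volume is clearly bounded below.

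**Lemma 3.3.** *There are $\delta_0,\kappa>0$ such that, for small $r$ and every terminal kernel $\nu$, the bound $\Phi_\nu(r)\le\delta_0$ implies $\nu_{T-r^2}(G_r)\ge\kappa$.*

*Proof.* Otherwise there are $r_i\to0$ and terminal kernels $\nu^i$ with $\Phi_{\nu^i}(r_i)\to0$ and $\nu^i_{T-r_i^2}(G_{r_i})\to0$. Rescale so that $T-r_i^2$ becomes time $0$ and $T$ becomes time $1$.

The limit given by (C) has $R=0$ at time $0$. Let $z_i$ be the images of one point of that slice. The rescaled values of $S$ at $(z_i,0)$ tend to zero. For some $a>0$, the geometry on $B_0(z_i,a)\times[-a^2,a^2]$ is uniformly bounded, and the density of $\nu^i$ there is at least $a$.

Now apply (C) to $\tilde\nu^i=\nu_{z_i,0}$. By (2.2) and (C1), the limit is static, equal to $Y\times(-\infty,0)$ with $Y$ connected. We have two lower bounds:

- $\tilde\nu^i_{-\eta}(B_0(z_i,a/2))\ge\frac12$ for a fixed small $\eta>0$, by (2.3);
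- $\tilde\nu^i_{-\rho_i^2}(G_{2r_i})\ge\kappa_1$ for some $\rho_i\in[1,\Lambda]$, by Lemma 3.1.

We may assume that $\rho_i$ converges. Since no mass is lost, there is a precompact connected open set $U\subset Y$ such that $\psi_i(U)$ contains points $q_i\in B_0(z_i,a/2)$ and $p_i\in G_{2r_i}$.

The limit is static, so its geometry near $\overline U$ is bounded independently of time. Apply (P) at time $-\sigma$, for a sufficiently small fixed $\sigma<a^2$. This bounds the curvature on a uniform neighbourhood of $\psi_i(U)$ during $[-\sigma,\sigma]$.

Apply the parabolic Harnack inequality to the density of $\nu^i$, backwards from $(q_i,\sigma/2)$. It bounds that density from below at time $0$ on a ball of fixed radius about $p_i$. A small such ball lies in $G_{r_i}$, a contradiction. ∎

**Proposition 3.4.** *Let $N$ be a region and $\delta>0$. There are $c,r_*>0$ with the following property. If $r\le r_*$ and $\Phi_\nu(r)>\delta$ for some $\nu\in Z_N$, then there is an open set $B\subset N\cap\Omega$ such that*
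$$\operatorname{vol}_tB\ge cr^n\quad\text{and}\quad R(\cdot,t)\ge cr^{-2}\text{ on }B,\qquad\text{for all }t\in[T-r^2,T].$$

*Proof.* We may assume $\delta\le\delta_0$. It suffices to take any sequence $r_i\to0$ satisfying the hypothesis and to prove the conclusion, with a uniform $c$, along a subsequence.

*Step 1: there is $\nu^i\in Z_N$ with $\Phi_{\nu^i}(r_i)=\delta$.* Let $u$ solve the heat equation with initial value $\min(r_i^2S,1)$ at time $T-r_i^2$. The maximum principle gives $u\le r_i^2S$. So at a fixed point $x_0\in N\cap\Omega$ we have $u(x_0,t)<\delta$ for all $t$, once $i$ is large.

By hypothesis, $u(x_j,t_j)>\delta$ for some $x_j\in N$ and $t_j\to T$. Since $N$ is connected, $u(y_j,t_j)=\delta$ for some $y_j\in N$. Let $\nu^i$ be a subsequential limit of $\nu_{y_j,t_j}$.

*Step 2: localization.* Choose a compact neighbourhood $N^+$ of $N$ with $\overline{N^+\setminus N}\subset\Omega$. By (2.3), $\nu^i_{T-r_i^2}(N^+)\to1$. Lemma 3.3 then gives $\nu^i_{T-r_i^2}(G_{r_i}\cap N^+)\ge\kappa/2$.

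*Step 3: positivity.* Take a limit of $\nu^i$ at scale $r_i$. On $\mathcal R_{-1}$, the integral of $\min(R,1)$ equals $\delta$. This slice is connected, so the strong maximum principle gives $R>0$ on all of it.

Since no mass is lost, there are points $p_i\in G_{r_i}\cap N^+$ in the image of a fixed compact subset of $\mathcal R_{-1}$. Hence $S\ge cr_i^{-2}$ on $B_{T-r_i^2}(p_i,cr_i)$ at time $T-r_i^2$.

As $p_i\in G_{r_i}$, the rescaled geometry of this ball is uniformly bounded until time $T$. Comparison with a Dirichlet heat solution gives $S\ge c'r_i^{-2}$ until time $T$ on the concentric ball $B$ of half the radius. For large $i$ it follows that $R\ge c'r_i^{-2}/2$ on $B$. Thus $B$ misses $\overline{N^+\setminus N}$, and so $B\subset N$. ∎

## 4. An entropy gap at flat cones

In Sections 4 and 5 we take $n=4$. Write $\mathcal C=(\mathbb R^4\setminus\{0\})/\Gamma$ and $\varphi_0=|x|^2/4$, and put
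$$\omega=\int_{\mathcal C}e^{-\varphi_0}\,dV=16\pi^2/|\Gamma|.$$
The push-forward of the volume measure under $\varphi_0$ is $\omega s\,ds$.

On a shrinker, let $\Delta_\varphi=\Delta-\nabla_{\nabla\varphi}$. The standard identities are
$$\Delta\varphi=2-R,\qquad\Delta_\varphi\varphi=2-\varphi,\qquad\nabla R=2\,\mathrm{Ric}(\nabla\varphi),$$
$$\Delta_\varphi R=R-2|\mathrm{Ric}|^2,\qquad\Delta_\varphi\mathrm{Ric}=\mathrm{Ric}-2\,\mathrm{Rm}(\mathrm{Ric}).\tag{4.1}$$

We also use Bray's volume comparison theorem [Br]: *there is $\beta<1$ such that every closed connected three-manifold with $R\ge6$ and $\mathrm{Ric}\ge2\beta g$ has volume at most $2\pi^2$.*

The next proposition is a shrinker analogue of the theorem of Biquard and Hein [BH] that the renormalized volume of a non-flat Ricci-flat ALE four-manifold is negative.

**Proposition 4.1.** *Let $(X_k,g_k,\varphi_k)$ be complete four-dimensional orbifold shrinkers with isolated singularities, normalized by (2.4), with $R>0$ on the regular part. Assume:*

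*(i) Each $\varphi_k$ is proper. For all $0<a<b$, the sets $\{a<\varphi_k<b\}$, with their metrics and potentials, converge smoothly to $\{a<\varphi_0<b\}\subset\mathcal C$.*

*(ii) For some fixed $b_0\ge2$, $|\mathrm{Rm}|\le1/100$ on $\{\varphi_k\ge b_0\}$. Also $|\mathrm{Rm}|\to0$ at infinity on each $X_k$.*

*Then $\int_{X_k}e^{-\varphi_k}dV<\omega$ for all large $k$.*

*Proof.* We may pass to subsequences freely, and we often drop the index $k$.

Let $V(s)=\operatorname{vol}\{\varphi<s\}$. The divergence theorem gives
$$\int_{\{\varphi=s\}}|\nabla\varphi|=\int_{\{\varphi<s\}}(2-R).$$
Since $R\le\varphi$, this bounds $V(1)$, and then (i) bounds $V(b_0)$. For $s\ge b_0$ we have $|\nabla\varphi|^2\ge s-1$, so the coarea formula gives $(s-1)V'\le2V$. Thus $V(s)\le Cs^2$ for $s\ge1$, uniformly in $k$. This bound and cutoffs depending on $\varphi$ justify the integrations by parts below.

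Put
$$\varepsilon=\omega^{-1}\int Re^{-\varphi}>0,\qquad w_k=R/\varepsilon,\qquad h_k=\mathrm{Ric}/\sqrt\varepsilon.$$
By (4.1),
$$\Delta_\varphi w_k=w_k-2|h_k|^2,\qquad\int w_ke^{-\varphi}=2\int|h_k|^2e^{-\varphi}=\omega.\tag{4.2}$$
Interior elliptic estimates give locally smooth limits $h_k\to h$ and $w_k\to w\ge0$ on $\mathcal C$.

On $\{\varphi\ge b_0\}$ we have $\Delta_\varphi|h_k|^2\ge0$. Both $h_k$ and $w_k$ tend to zero at infinity. The maximum principle therefore bounds first $|h_k|$, and then $w_k$, uniformly on this set.

*Step 1: $h=0$, and $w=\alpha/\varphi_0$ for a constant $\alpha$.* On $\mathbb R^4\setminus\{0\}$,
$$(\Delta_{\varphi_0}-1)\varphi_0^{-1}=0,\qquad(\Delta_{\varphi_0}-1)(\varphi_0+2)\le0.$$
Comparison with small multiples of $\varphi_0^{-1}+\varphi_0+2$ gives a Liouville property: a solution of $\Delta_{\varphi_0}v=v$ vanishes if it is bounded at infinity and is $o(|x|^{-2})$ at the origin.

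The Cartesian components of the lift of $h$ solve this equation. They lie in $L^2$ near the origin, so interior estimates on $B(x,|x|/2)$ show that they are $o(|x|^{-2})$. Hence $h=0$.

It follows that $\Delta_{\varphi_0}w=w$. Near the origin, the spherical mean of $w$ is therefore $\alpha/\varphi_0+O(1)$ for some $\alpha$. Since $w\ge0$, each spherical harmonic component of degree $l\ge1$ is $O(|x|^{-2})$. Its indicial roots are $l$ and $-2-l$, so it is in fact bounded. The Liouville property, applied to each component of $w-\alpha/\varphi_0$, gives $w=\alpha/\varphi_0$.

*Step 2: $\alpha=1$.* For $a>0$, let $q=(\varphi+a)^{-1}$. Using $|\nabla\varphi|^2\le\varphi$, we find
$$\Delta_\varphi q\le\frac{2\varphi}{(\varphi+a)^3}-\frac{2-\varphi}{(\varphi+a)^2}\le q-\frac{2a}{(\varphi+a)^3}.$$
Testing (4.2) against $q$ gives
$$\frac1{4a^2}\int_{\{\varphi<a\}}w_ke^{-\varphi}\le\int w_k(q-\Delta_\varphi q)e^{-\varphi}=2\int|h_k|^2qe^{-\varphi}\le\frac\omega a.$$
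So $w_ke^{-\varphi}dV$ does not concentrate at $\varphi=0$. It does not escape to infinity either, because $w_k$ is bounded there and $V(s)\le Cs^2$.

Consequently, for every piecewise continuous $\zeta$ with $|\zeta(s)|\le Ce^{-s}$,
$$\int w_k\,\zeta(\varphi)\,dV\to\alpha\omega\int_0^\infty\zeta(s)\,ds.\tag{4.3}$$
Taking $\zeta=e^{-s}$ gives $\alpha=1$.

We have shown that, on compact annuli,
$$R=\varepsilon/\varphi+o(\varepsilon)\ \text{ in }C^1,\qquad|\mathrm{Ric}|^2=o(\varepsilon).\tag{4.4}$$
By (i), it follows that $\varepsilon\to0$.

*Step 3: the area of $\Sigma=\{\varphi=1\}$.* Let $\mathbf n=\nabla\varphi/|\nabla\varphi|$. On $\Sigma$, (4.4) gives
$$\mathrm{Ric}(\mathbf n,\mathbf n)=\frac{\langle\nabla R,\nabla\varphi\rangle}{2|\nabla\varphi|^2}=-\frac\varepsilon2+o(\varepsilon),\qquad\operatorname{tr}_\Sigma\mathrm{Ric}=\frac{3\varepsilon}2+o(\varepsilon).$$
The second fundamental form of $\Sigma$ is $(\frac12g-\mathrm{Ric})|_\Sigma/\sqrt{1-R}$. By the Gauss equation,
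$$R_\Sigma=R-2\,\mathrm{Ric}(\mathbf n,\mathbf n)+\frac{\frac32-2\operatorname{tr}_\Sigma\mathrm{Ric}+o(\varepsilon)}{1-R}=\frac32\Big(1+\frac\varepsilon3+o(\varepsilon)\Big).$$

The universal cover of $\Sigma$ converges smoothly to the round sphere of radius $2$. Bray's theorem therefore applies to it after rescaling, and gives
$$\operatorname{area}(\Sigma)\le\frac{2\pi^2}{|\Gamma|}\Big(\frac6{\min R_\Sigma}\Big)^{3/2}=\omega\Big(1-\frac\varepsilon2+o(\varepsilon)\Big).$$
Since $|\nabla\varphi|=1-\varepsilon/2+o(\varepsilon)$ on $\Sigma$, we obtain
$$\int_\Sigma|\nabla\varphi|\le\omega(1-\varepsilon+o(\varepsilon)).\tag{4.5}$$

*Step 4: the weighted volume.* Define
$$F(s)=s^{-2}\big(\mathbf 1_{\{s<1\}}-(1+s)e^{-s}\big).$$
This function is smooth at $0$, with $F(0)=\frac12$. It satisfies $F(1^-)-F(1^+)=1$, and $sF'+2F=e^{-s}$ for $s\ne1$. Hence, away from $\Sigma$,
$$\operatorname{div}(F(\varphi)\nabla\varphi)=e^{-\varphi}-R\,(F+F')(\varphi).$$
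Integrating over both sides of $\Sigma$ gives
$$\int e^{-\varphi}=\int_\Sigma|\nabla\varphi|+\int R\,(F+F')(\varphi).\tag{4.6}$$

Here $F'$ is the pointwise derivative, so $\int_0^\infty F'=1-F(0)=\frac12$. The function $F$ has antiderivative $(e^{-s}-1)/s$ on $(0,1)$ and $e^{-s}/s$ on $(1,\infty)$, so $\int_0^\infty F=0$.

By (4.3), the last term of (4.6) is $\omega\varepsilon/2+o(\varepsilon)$. Combining this with (4.5) yields
$$\int e^{-\varphi}\le\omega\Big(1-\frac\varepsilon2+o(\varepsilon)\Big)<\omega.\qquad∎$$

We will also use an elementary fact.

**(I)** Let $\Gamma\ne1$. If a metric is smoothly close to the flat one on a sufficiently wide annulus around $x\in\mathcal C$, then its injectivity radius at $x$ lies in $[c|x|,3|x|]$.

For the upper bound, take $1\ne\gamma\in\Gamma$ and a generic $y$ with $|y|=|x|$. The segments from $x$ to $y$ and to $\gamma y$ avoid the origin, and they project to distinct geodesics with the same endpoints. This persists under perturbation.

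**Proposition 4.2.** *If one tangent flow at a terminal kernel $\nu$ is flat, then all of them are flat.*

*Proof.* Let $\mathbb R^4/\Gamma$ be a tangent flow. Then $e^{\mu(\nu)}=1/|\Gamma|$, so every tangent flow $X$ satisfies
$$\int_Xe^{-\varphi}=\omega.\tag{4.7}$$
By Lemma 2.2 we may assume $\Gamma\ne1$.

Suppose some tangent flow is not flat. By continuity of $\Phi_\nu$, for each large $k$ there is a tangent flow $X_k$ with $\Phi(X_k)=1/k$. We verify the hypotheses of Proposition 4.1 for a subsequence, which contradicts (4.7).

*Noncollapsing and properness.* Inequality (2.1) passes to $X_k$, with $R$ in place of $S$. It extends across the orbifold points, which have zero capacity. The first paragraph of the proof of Lemma 2.1 shows that a ball of radius $\rho$ has either volume at least $c\rho^4$ or $\int R^2>e_0$. Hence, uniformly in $k$,
$$R\le\rho^{-2}\text{ on }B(y,\rho)\quad\Longrightarrow\quad\operatorname{vol}B(y,\rho)\ge c\rho^4.\tag{4.8}$$
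By (2.4), $R\le\varphi$ and $\sqrt\varphi$ is $\frac12$-Lipschitz. An unbounded sublevel set of $\varphi_k$ would therefore give infinitely many disjoint balls of definite weighted volume, contrary to (4.7). So $\varphi_k$ is proper.

*Almost flat annuli in $X_k$.* Let $U_k$ be a large sublevel set of $\varphi_k$, with tiny balls about the orbifold points removed. Choose it to have probability at least $1-1/k$. By (I), we can also arrange that at each boundary point either $\varphi_k\ge k$ or the injectivity radius is at most $1/k$.

Choose $r_k\to0$, each far out in the sequence defining $X_k$, with $\Phi_\nu(r_k)\le2/k$. We require that a neighbourhood of $U_k$ embeds in $(M,r_k^{-2}g_{T-r_k^2})$, matching metric and potential to within $1/k$ in $C^k$. We also require that the image has the above properties up to a factor $2$.

A subsequence of the scales $r_k$ defines a flat tangent flow. Its group has the same order as $\Gamma$, and we rename it $\Gamma$.

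The image in $M$ of a fixed annulus of $\mathcal C$ has definite measure, so it meets the image of $U_k$. On it the potential is bounded and the injectivity radius is bounded below, so it misses the image of $\partial U_k$. It therefore lies inside the image of $U_k$. We obtain embeddings into $X_k$ of annuli exhausting $\mathcal C$, under which the metrics and potentials converge smoothly.

*The outer part.* Fix $b_0$ large, and let $\Sigma_k$ be the level set $\{\varphi_k=b_0\}$ inside the embedded annulus. Apply (P), at radius $10/\theta$, to the rescaled flows converging to $X_k$. It gives $|\mathrm{Rm}|\le1/100$ along the worldlines of $\Sigma_k$ for $s\in[-1,0)$.

Let $\phi_u$ be the flow of $\nabla\varphi_k$, which is complete and preserves the regular part. By self-similarity,
$$|\mathrm{Rm}|(\phi_u(x))\le e^{-u}/100\qquad(x\in\Sigma_k,\ u\ge0).$$
Along these flow lines, $\frac d{du}\varphi_k=\varphi_k-R\ge\varphi_k-1$. They therefore sweep out a closed end $W_k\cong\Sigma_k\times[b_0,\infty)$ with boundary $\Sigma_k$, on which the bounds in (ii) hold.

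*The inner part.* Fix a small $a>0$. Remove from $X_k$ the end $W_k$ and the part of the embedded annulus where $a\le\varphi_k\le b_0$. Call the remaining set $I_k$. Then $\varphi_k=a$ on $\partial I_k$, and (4.7) gives
$$\int_{I_k}e^{-\varphi_k}\le\omega a^2/2+o(1).$$
Suppose $\varphi_k(y)=\sigma\in[4a,1]$ for some $y\in I_k$. The ball $B(y,\sqrt\sigma/2)$ lies in $I_k$, and by (4.8) its weighted volume is at least $c\sigma^2$. Hence $\sigma\le Ca$ for large $k$.

Since $X_k$ is connected, it follows that $\varphi_k\le Ca$ on all of $I_k$. As $a$ is arbitrarily small, (i) and (ii) hold. ∎

## 5. A flat tangent flow produces a conical end

**Proposition 5.1.** *Suppose all tangent flows at a terminal kernel $\nu$ are flat and $\mu(\nu)\ne0$. Then they are all equal to one cone $\mathbb R^4/\Gamma$. Moreover, there are a compact domain $D$, a compact connected set $K\subset\operatorname{int}D$, and a diffeomorphism*
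$$\Psi:\{x\in\mathcal C:|x|\le r_0\}\to D\setminus K=D\cap\Omega$$
*with the following properties, where $D_r=K\cup\Psi(\{|x|\le r\})$.*

*(a) For all $j\ge0$, $\ \sup_{t\in[T-|x|^2,T]}|x|^j|\partial^j(\Psi^*g_t-g_{\rm eucl})|(x)\to0$ as $x\to0$.*

*(b) $\operatorname{vol}_tD_r\le Cr^4$ for $t\in[T-r^2,T)$.*

*(c) For each $r$, $\ \nu_s(D_r)\to1$ as $s\to T$.*

*Proof. Step 1: the chart.* For each small $r$, choose a flat cone $\mathcal C_r$ and an embedding $\psi_r$ of an annulus in it into $M$. By (C), we can do this so that, as $r\to0$, the annuli exhaust the cones and the rescaled flows and kernels approach the flat flows and Gaussian kernels. The groups all have order $e^{-\mu(\nu)}$, so there are only finitely many cones up to isometry.

By (P) and Shi's estimates, the convergence of the metrics on each fixed annulus extends up to and including time $T$. In particular, the images of these annuli lie in $\Omega$.

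For $r'\in[r/2,r]$, compare the charts $\psi_r(x)$ and $\psi_{r'}(rx/r')$ at time $T-r^2$. Both capture almost all the measure, and in both the potential tends to $|x|^2/4$. A fixed annulus in one chart therefore meets a slightly larger annulus in the other and misses its boundary. So it lies inside that larger annulus.

The transition maps thus subconverge to isometries of cones. It follows that the cone is unique and independent of small $r$. Together with Proposition 4.2 and Lemma 2.2, **this proves Theorem B.**

We now glue the charts $\psi_{2^{-k}}(2^kx)$, as in [BKN]. Compose them inductively with isometries of $\mathcal C$, so that consecutive transition maps tend to the identity in every scale-invariant $C^j$ norm. On $\{2^{-k-1}\le|x|\le2^{-k}\}$, interpolate linearly between the identity and the equivariant lift of the transition map. This gives a local diffeomorphism $\Psi$ into $\Omega$ that satisfies (a).

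By (I), the $g_T$-injectivity radius at $\Psi(x)$ is comparable to $|x|$. So $\Psi(x)=\Psi(y)$ forces $|x|$ and $|y|$ to be comparable. Both points then lie in a single chart, in which $\Psi$ is close to the identity. Thus $\Psi$ is injective if $r_0$ is small.

The same estimate shows that $\Psi(x)$ leaves every compact subset of $\Omega$ as $x\to0$. From now on we take $\psi_r=\Psi(r\,\cdot)$.

*Step 2: a heat solution that detects the inner side.* Rescale by $r$, so that $T$ becomes time $0$. Fix a nonzero radial bump function $0\le\zeta\le1$ supported in $\{1<|x|<2\}$. Let $u_r$ solve the heat equation on $M$ with $u_r(\cdot,-2)=\zeta\circ\psi_r^{-1}$.

Let $u$ be the Euclidean heat solution with $u(\cdot,-2)=\zeta$, and put $a=u(0,-1)>0$. Bounded heat solutions extend across the origin. Hence $u_r\circ\psi_r\to u$ locally on $\mathcal C$.

*Claim.* Suppose $r_i\to0$, the points $y_i$ eventually avoid the $\psi_{r_i}$-image of each fixed annulus, and $u_{r_i}(y_i,-1)\to b>0$. Then $b=a$.

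To prove this, pull back the densities of $\nu_{y_i,-1;s}$. They subconverge to a nonnegative backward heat solution $v$ on $\mathcal C\times(-\infty,-1)$. By (H1), the lift of $v$ extends across the origin. By (2.3), $v$ tends weakly to zero away from the origin as $s\to-1$.

By Widder's representation theorem, $v$ is therefore $m$ times the Gaussian probability kernel based at the vertex at time $-1$, for some $m\in[0,1]$. Thus $b=ma$, and it remains to show that $m=1$.

Let $E_i$ be the complement in $M$ of the image of an annulus. Let these annuli exhaust $\mathcal C$ so slowly that $\nu_{y_i,-1;-3}(E_i)\to1-m$. The rescalings of $\nu$ satisfy $\nu_{-3}(E_i)\to0$.

Let $w_i$ solve the heat equation with $w_i(\cdot,-3)=\mathbf 1_{E_i}$. Then $\int w_i\,d\nu_{-2}\to0$. So the infimum of $w_i(\cdot,-2)$ on $A_i=\psi_{r_i}(\{1\le|x|\le2\})$ tends to zero. By (H3), $w_i(\cdot,-2)\to0$ uniformly within any bounded distance of $A_i$.

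On the other hand, $\nu_{y_i,-1;-2}(A_i)\ge b/2$. By (H1), this measure has mass at most $C/(bL^2)$ at distance greater than $L$ from $A_i$. Therefore
$$\nu_{y_i,-1;-3}(E_i)=\int w_i\,d\nu_{y_i,-1;-2}\to0.$$
So $m=1$, and the claim is proved.

*Step 3: the inner domains.* By the claim, there is a small $\eta>0$ such that, for all small $r$, the function $u_r(\cdot,-1)$ omits the value $a/2$ outside $\psi_r(\{\eta<|x|<1/\eta\})$. It exceeds $a/2$ on the inner boundary of this annulus and is less than $a/2$ on the outer boundary.

The part of the complement where $u_r(\cdot,-1)>a/2$ is thus a compact domain bounded by the inner boundary. Its rescaled volume is at most $(2/a)\int u_r\le C$, because $R\ge-C_0$.

Adding the annulus $\psi_r(\{\eta\le|x|\le1\})$, we find a connected domain $D_r$ on the inner side of $\Psi(\{|x|=r\})$, with $\operatorname{vol}_{T-r^2}D_r\le Cr^4$. The bound $R\ge-C_0$ extends this to later times, proving (b).

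Since $\Psi$ is injective, $D_r\setminus D_{r'}=\Psi(\{r'<|x|\le r\})$ for $r'<r$. Decrease $r_0$ if necessary, and set $D=D_{r_0}$ and $K=\bigcap_rD_r$. The set $K$ is compact and connected.

Suppose some point of $K$ lay in $\Omega$. The image of $\Psi$ is closed in $\Omega$, so a whole neighbourhood of that point would lie in $K$. This contradicts (b). Hence $D\cap\Omega=D\setminus K$.

Finally, (c) holds because no mass is lost in the tangent flows. ∎

## 6. Proofs of Theorems A and C

### Proof of Theorem A

**1 ⇒ 3 and 2 ⇒ 3.** Suppose 3 fails. By Theorem B, some $\nu\in Z_N$ has no flat tangent flow. Hence $\liminf_{r\to0}\Phi_\nu(r)>0$, and Proposition 3.4 applies at every small scale. This gives
$$\operatorname{vol}_t\{x\in N\cap\Omega:R(x,t)>\lambda\}\ge c\lambda^{-2}\qquad\text{whenever }\lambda\ge C\text{ and }0\le T-t\le c/\lambda.\tag{6.1}$$
At $t=T$, this contradicts 1. Integrating (6.1) against $2\lambda\,d\lambda$ gives
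$$\int_N\min\{R^2,(T-t)^{-2}\}\,dV_t\ge c|\log(T-t)|-C,$$
which contradicts 2.

**3 ⇒ 4.** Let $x\in N\setminus\Omega$, and let $\nu\in Z_N$ be a limit of $\nu_{x,t_i}$. By Lemma 2.2, $\mu(\nu)\ne0$, so Proposition 5.1 applies.

Take a cutoff equal to $1$ on $D_{r/2}$ and supported in $D_r$. Its Laplacian is bounded up to time $T$. By (2.3) and (c), its value at $x$ is $1$. This holds for every small $r$, so $x\in K$.

The set $K$ is connected, and it is open and closed in $M\setminus\Omega$. It misses $\partial N$, so it lies in the interior of $N$. Finitely many such sets cover the compact set $N\setminus\Omega$. With (a), this proves 4.

**3 ⇒ 2.** Put $\tau=T-t$, and use the finitely many domains just found. By (b), each $D_{\sqrt\tau}$ contributes at most $C$ to the integral in 2. By (a), each $D\setminus D_{\sqrt\tau}$ contributes at most $\int_{\sqrt\tau}^{r_0}e(r)\,dr/r$, where $e(r)\to0$ as $r\to0$. This is $o(|\log\tau|)$. The curvature is bounded on the rest of $N$.

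**4 ⇒ 1.** On each end, $R(\cdot,T)=o(|x|^{-2})$ and the volume form is comparable to the Euclidean one. Elsewhere on $N\cap\Omega$, $R(\cdot,T)$ is bounded.

**Gromov–Hausdorff convergence.** Suppose $y\in D_{\sqrt\tau}$ is at $g_t$-distance $\rho$ from $\partial D_{\sqrt\tau}$. Lemma 2.1 and (b) give
$$\rho\le C\tau^{1/2}\Big(1+\int_NR^2\,dV_t\Big)^{3/4}.$$
The right side tends to zero along the given sequence $t_i$. Together with (a), this gives $\limsup_i\operatorname{diam}_{t_i}D_r\le Cr$ for each fixed small $r$.

Outside the domains $D_r$, the metrics converge smoothly. The corresponding neighbourhoods in the limit orbifold also have diameter at most $Cr$. So the limit superior of the Gromov–Hausdorff distances is at most $Cr$. Let $r\to0$. ∎

### Proof of Theorem C

If $\Omega=\emptyset$, Remark 3.2 and the integral bound give $\operatorname{vol}_tM\le C(T-t)^{n/2}$. Lemma 2.1 then gives the diameter bound.

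Now assume $\Omega\ne\emptyset$. The total volume is bounded below, so Lemma 2.1 gives the noncollapsing estimate.

By Fatou's lemma, $R(\cdot,T)\in L^{n/2}(\Omega)$. Hence $\lambda^{n/2}\operatorname{vol}_{g_T}\{R>\lambda\}\to0$ as $\lambda\to\infty$. Proposition 3.4 forces $\Phi_\nu(r)\to0$ for every terminal kernel $\nu$. Thus every tangent flow is a Ricci-flat cone.

Noncollapsing and the upper bound on total volume make the family $(M,g_t)$ Gromov–Hausdorff precompact. It remains to show that the limit is unique.

For $s<t$ and $x\in M$, use (H1) to choose $\pi(x)\in M$ with $\int d_s(\pi(x),\cdot)^2d\nu_{x,t;s}\le H_n(t-s)$. Monotonicity of the $W_1$-distance gives
$$d_s(\pi(x),\pi(y))\le d_t(x,y)+2\sqrt{H_n(t-s)}.$$

Fix $\rho\in(0,1]$, and suppose $B_s(z,2\rho)$ misses the image of $\pi$. Let $u$ solve the heat equation with $u(\cdot,s)=\mathbf 1_{B_s(z,\rho)}$. Chebyshev's inequality gives $u(\cdot,t)\le H_n(t-s)/\rho^2$. Also $\frac d{dt}\int u\,dV=-\int Ru\,dV\ge-C$. Therefore
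$$c\rho^n-C(t-s)\le C(t-s)/\rho^2,$$
which is impossible for $s$ near $T$. So the image of $\pi$ becomes arbitrarily dense as $s\to T$.

It follows that any two subsequential limits admit $1$-Lipschitz surjections onto each other. A $1$-Lipschitz surjection of a compact metric space onto itself is an isometry. Hence the two limits are isometric. ∎

### Sharpness

Take a Kähler–Ricci flow on a compact Kähler surface that contracts one $(-1)$-curve at time $T$ without volume collapse. It converges smoothly away from the curve. Its parabolic rescalings at the curve converge smoothly to the Feldman–Ilmanen–Knopf shrinker, which is non-flat and asymptotically conical. See [CCHZ, §1.1] and the references there. By Theorem A, this flow has no orbifold limit.

Let $D_r$ be the image, at scale $r$, of a fixed large sublevel set of the soliton potential. At time $T-r^2$ it has volume at most $Cr^4$ and curvature at most $Cr^{-2}$. By (P), these bounds persist on $D_r\setminus D_{r/2}$ until time $T$. Summing over dyadic scales gives
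$$\int_MR^2\,dV_t=O(|\log(T-t)|),\qquad\sup_t\int_M|R|^p\,dV_t<\infty\quad(0<p<2).$$
So neither the exponent nor the growth rate in (1.1) can be improved.
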